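\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Lap}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf1}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\title[Volume criteria for critical branching walks]{Integral Volume Criteria
for Recurrence and Local Extinction of Critical Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
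\subjclass[2020]{Primary 60J80; Secondary 60J45, 60K37, 31C20, 05C81}
\keywords{Critical branching random walk, infinite snake, recurrence, local
extinction, random conductances, volume growth, test-function method}
\begin{document}
\begin{abstract}
Let $V_o(R)$ be the ball volume of an infinite connected locally finite
network. We settle the recurrence problem for the random walk on this network
indexed by a critical Galton--Watson tree conditioned to survive. For every
offspring law, recurrence is characterized by a Green-function series along one
random walk path, and it holds almost surely if
$\int^\infty R^3V_o(R)^{-1}\dd R$ diverges. For offspring tails of order
$n^{-q}$, $1<q<2$, the integrand becomes $R^{2q-1}V_o(R)^{1-q}$, and the volume
condition is optimal. Divergence of $\int^\infty RV_o(R)^{1-q}\dd R$ forces
local extinction of the associated Poisson system. In particular, recurrence
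holds on every infinite connected subgraph of $\Z^4$, and for independent
identically distributed conductances of arbitrary law in dimensions $d\le4$.
\end{abstract}
\maketitle

\section{Introduction}
A critical branching random walk preserves its mean mass and nevertheless dies
out. It can be kept alive by conditioning one family on survival, or by
starting infinitely many families. Two questions then arise. Does the
conditioned family return to a given vertex $o$ infinitely often? Does the
infinite system vacate every finite set? The relevant hitting probabilities
satisfy
\begin{equation}\label{eq:models}
 h=Ph-\Psi(Ph)\quad\text{away from }o,
 \qquad h_{n+1}=Ph_n-\Psi(Ph_n),
\end{equation}
where $P$ is the transition operator and $\Psi$ is the branching mechanism. On
$\Z^d$, with finite offspring variance, the first answer is affirmative exactly
when $d\le4$, and the second exactly when $d\le2$. We ask what takes the place
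of these dimensions on a network with no symmetry and no heat-kernel estimate.

\subsection{Recurrence background}
For ordinary random walk, the inequality of Nash-Williams~\cite{NW59} gives
recurrence on every network with $\int^\infty RV_o(R)^{-1}\dd R=\infty$. The
walk indexed by Kesten's conditioned tree~\cite{Kes86} is called the
\emph{snake}. Benjamini and Curien~\cite{BC12} used unimodularity to prove, for
geometric offspring, that the snake on $\Z^d$ is recurrent if and only if
$d\le4$. For a closely related infinite tree, Le Gall and Lin~\cite{LGL16} gave
a sufficient condition for transience on $\Z^d$ in terms of the Green function
along a random walk path. Zhu~\cite{Zhu} developed the lattice potential theory
of the snake, representing visiting probabilities by a killed walk. Stable
offspring laws on $\Z^d$ are studied in~\cite{Aur}.

The closest work in inhomogeneous media is that of Legrand, Sabot and
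Schapira~\cite{LSS}. For random conductances and random traps on $\Z^d$, they
showed that the critical dimension remains four. They assume a finite third
offspring moment and technical conditions on the environment, and their
truncated second moment method rests on quenched Green-function estimates.

These results leave two problems. One is to characterize recurrence on an
arbitrary network. The other is to decide whether quartic volume growth alone
forces it, as quadratic growth does for one walker. We know of no earlier
answer to either, and both are solved below.

\subsection{Local extinction background}
The dichotomy between local extinction and persistence goes back to
Dawson~\cite{Daw77} and Kallenberg~\cite{Kal77}. For Euclidean diffusive motion
and $q$-stable branching, extinction occurs exactly when $d\le2/(q-1)$; see
Gorostiza and Wakolbinger~\cite{GW91}. Kallenberg's backward-tree method applies
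much more widely, but checking its criterion requires information on transition
probabilities. The condition below uses only ball volumes.

\subsection{Volume criteria for differential inequalities}
The integrals that we need are familiar from Liouville theorems for
$-\Delta u\ge u^q$ and $u_t-\Delta u\ge u^q$. Grigor'yan, Sun and
Verbitsky~\cite{GSV20} conjectured that divergence of
$\int^\infty R^{2q-1}V_o(R)^{1-q}\dd R$ excludes positive solutions of the
elliptic inequality on every complete manifold. Gu, Hao, Huang and
Sun~\cite{GHHSp,GHHSf} proved elliptic and parabolic criteria of this kind on
weighted graphs. Qin and Sun~\cite{QS26} proved them on manifolds, and our
volume arguments take their key idea from that paper. It is to combine a test
having a fixed negative exponent with a pure cutoff test, and to keep on the
right-hand side only the nonlinear mass of the region where the cutoff varies.

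Those theorems concern supersolutions. The equations \eqref{eq:models} contain
absorption, so their solutions are subsolutions, and nonzero solutions exist on
every network. The quantity that has to vanish here is their flux at infinity.

\subsection{Results and standing assumptions}
A \emph{network} is a countably infinite set $\V$ with conductances
$c_{xy}=c_{yx}\ge0$, such that the pairs with $c_{xy}>0$ form a connected
locally finite graph. Loops are allowed. With $\dist$ the graph distance, put
\[
 \begin{gathered}
 \pi(x)=\sum_yc_{xy},\qquad P(x,y)=\frac{c_{xy}}{\pi(x)},\qquad
 V_o(R)=\pi(\{\dist(o,\cdot)\le R\}),\\
 G(x,y)=\sum_{n\ge0}P^n(x,y),\qquad g(x,y)=\frac{G(x,y)}{\pi(y)}=g(y,x).
 \end{gathered}
\]
The offspring variable $\xi$ satisfies $\EE\xi=1$ and $\PP(\xi=1)<1$, so that
$p_0=\PP(\xi=0)\in(0,1)$. No higher moment is assumed. Set
\[
 f(s)=\EE s^\xi,\qquad \Psi(t)=f(1-t)-1+t,\qquad \psi(t)=\Psi(t)/t
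 \qquad(0<t\le1),
\]
with $\Psi(0)=\psi(0)=0$ and $\psi(t)=p_0$ for $1\le t\le\infty$.

Kesten's tree has an infinite spine. Each spine vertex independently has $k$
children with probability $k\PP(\xi=k)$. One of them continues the spine, and
the others are roots of independent Galton--Watson trees with offspring $\xi$.
The snake is obtained by placing the root at a vertex of $\V$ and letting every
child take an independent $P$-step from the position of its parent. The spine
positions $(X_n)_{n\ge0}$ form a $P$-walk, whose law from $x$ is $\PP_x$. The
snake is \emph{recurrent} if it visits every vertex infinitely often, and
\emph{transient} if it visits every vertex finitely often.

The volume criteria use an exponent $1<q\le2$ for which, with some $a_0>0$,
\begin{equation}\label{eq:Hq}
 \psi(t)\ge a_0t^{q-1}\qquad(0\le t\le1).
\end{equation}
\emph{Every critical offspring law satisfies \eqref{eq:Hq} with $q=2$.} We have
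$\psi(t)\asymp t$ on $[0,1]$ when the variance is finite, and
$\psi(t)\asymp t^{q-1}$ when $\PP(\xi\ge n)\asymp n^{-q}$ with $1<q<2$; see
Lemma~\ref{lem:psi}. We write $\gamma=q-1$ throughout.

\begin{theorem}[Integral criterion for recurrence]\label{thm:R}
Assume \eqref{eq:Hq}. If, for some $o\in\V$,
\begin{equation}\label{eq:Rcrit}
 \int_1^\infty\frac{R^{2q-1}}{V_o(R)^{q-1}}\dd R=\infty,
\end{equation}
then the snake is almost surely recurrent. In particular, divergence of
$\int_1^\infty R^3V_o(R)^{-1}\dd R$ suffices for every critical offspring law.
\end{theorem}

\begin{theorem}[Exact criterion for recurrence]\label{thm:X}
On any network, for any critical offspring law and any $o\in\V$, the snake is
almost surely recurrent on the event
\begin{equation}\label{eq:Xcrit}
 \sum_{n=0}^\infty\psi\bigl(g(o,X_n)\bigr)=\infty,
\end{equation}
and almost surely transient on its complement. For finite offspring variance,
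this event is $\{\sum_ng(o,X_n)=\infty\}$.
\end{theorem}

For the second question, place independent Poisson numbers of particles with
means $\lambda\pi(x)$, $\lambda>0$, at the vertices. Let each start an
independent unconditioned branching random walk. The number $Z_n(x)$ of
particles of generation $n$ at $x$ has mean $\lambda\pi(x)$ for all $n$.

\begin{theorem}[Integral criterion for local extinction]\label{thm:L}
Assume \eqref{eq:Hq}. If, for some $o\in\V$,
\begin{equation}\label{eq:Lcrit}
 \int_1^\infty\frac{R}{V_o(R)^{q-1}}\dd R=\infty,
\end{equation}
then $\PP(Z_n(x)>0)\to0$ as $n\to\infty$, for every $x\in\V$.
\end{theorem}

\subsection{The common mechanism and further consequences}
If the snake escapes with positive probability, a fixed positive flux of the
hitting probability $h$ crosses every large annulus. Two tests bound this flux
by
\[
 C\bigl(T+R^{-2}V_o(8R)^{(q-1)/q}T^{1/q}\bigr),
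\]
where $T$ is the mass absorbed in the annulus of scale $R$. Absorption has the
unfavorable sign in the negative-power test. We therefore confine that test to
the annulus, where the error is again $T$. Disjoint annuli share a finite total
mass, and summation makes the volume integral converge. A time average reduces
Theorem~\ref{thm:L} to the same estimate. Theorem~\ref{thm:X} comes from a
last-exit bound for the ratio of two Green functions.

When $\psi(t)\asymp t^{q-1}$, condition \eqref{eq:Rcrit} cannot be weakened:
every volume bound with a convergent integral is met, up to a constant, by a
tree of bounded degree with a transient snake. In dimensions $d\le4$,
recurrence holds for i.i.d.\ conductances with no moment or ellipticity
condition. On $\Z^d$ with $d\ge5$, it holds exactly when
$\EE\xi^{d/(d-2)}=\infty$. We also determine the threshold for i.i.d.\ traps,
and show that recurrence can be destroyed by changing the conductances by a
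bounded factor.

Section~2 collects two elementary lemmas. Sections~3, 4 and~5 prove
Theorems~\ref{thm:R}, \ref{thm:X} and~\ref{thm:L}, in that order. Section~6
treats endpoints and lattices, and Section~7 contains the counterexamples.

\section{The branching mechanism and monotone volume comparison}
\begin{lemma}\label{lem:psi}
The function $\psi$ is concave and nondecreasing on $[0,\infty)$, and
$\psi(st)\le\max\{1,s\}\psi(t)$ for $s,t\ge0$. For $0\le t\le1$,
\begin{equation}\label{eq:psi}
 \begin{gathered}
 p_0t\le\psi(t)\le p_0,\qquad \psi(t)\le\Psi'(t)\le2\psi(t),\\
 \psi(t)\asymp\EE\bigl[\xi\min\{1,t(\xi-1)_+\}\bigr],
 \end{gathered}
\end{equation}
with absolute constants in the last relation.
\end{lemma}
\begin{proof}
The function $f'$ is convex and nondecreasing, with $f'(1)=1$. Hence
$\Psi'(t)=1-f'(1-t)$ is concave, nondecreasing, and zero at $t=0$. These
properties pass to $\psi(t)=\int_0^1\Psi'(st)\dd s$ and to its constant
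extension beyond $t=1$. Together with $\psi(1)=p_0$, they give the scaling
bound and the first inequalities. Integrating
$s\Psi'(t)\le\Psi'(st)\le\Psi'(t)$ over $s\in[0,1]$ compares $\psi$ with
$\Psi'$. Finally, $\Psi'(t)=\EE[\xi(1-(1-t)^{(\xi-1)_+})]$, and
$1-(1-t)^j\asymp\min\{1,jt\}$ for integers $j\ge0$.
\end{proof}

The next lemma uses the shift of index from~\cite[Lemma~2.2]{QS26}, which
makes volume doubling unnecessary.

\begin{lemma}[Summation of transition masses]\label{lem:sum}
Let $V$ be nondecreasing and eventually positive, and let $A,\eps>0$. Suppose
that $T_j\ge0$, that $\sum_jT_j<\infty$, and that
\[
 \eps\le T_j+\bigl(8^{-jA}V(8^{j+1})^\gamma T_j\bigr)^{1/q}
\]
for all large $j$. Then $\int^\infty R^{A-1}V(R)^{-\gamma}\dd R<\infty$.
\end{lemma}
\begin{proof}
For large $j$ we have $T_j\le\eps/2$, and therefore
$8^{jA}V(8^{j+1})^{-\gamma}\le(2/\eps)^qT_j$. By monotonicity,
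\[
 \int_{8^{j+1}}^{8^{j+2}}\frac{R^{A-1}}{V(R)^\gamma}\dd R
 \le\frac{8^{(j+2)A}}{A\,V(8^{j+1})^\gamma}
 \le\frac{64^A}A\Bigl(\frac2\eps\Bigr)^qT_j.
\]
The right-hand side is summable.
\end{proof}

\section{Proof of the integral criterion for recurrence}
Write $\Lap u(x)=\sum_yc_{xy}(u(y)-u(x))$. For finitely supported $\varphi$,
summation by parts gives
\[
 \En(u,\varphi):=\sum_{\{x,y\}}c_{xy}(u(x)-u(y))(\varphi(x)-\varphi(y))
 =-\sum_x\varphi(x)\Lap u(x).
\]
If the $P$-walk is recurrent, the spine already visits every vertex infinitely
often and $g=\infty$. Theorems~\ref{thm:R} and~\ref{thm:X} are then immediate.
In proving them we assume that the $P$-walk is transient.

For any $F\ge0$, the event $\{\sum_nF(X_n)=\infty\}$ is invariant under time
shifts. By irreducibility, a relation between such events that holds
$\PP_o$-almost surely also holds $\PP_x$-almost surely for every $x$. We may
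thus start the spine at the target vertex.

\subsection{The spine and the flux at infinity}
Fix $o\in\V$. Let $h(x)$ be the probability that an unconditioned branching
random walk started at $x$ visits $o$, the root included. Define
\[
 \kappa=\psi(Ph)\le p_0,\qquad
 W_n=\prod_{j<n}(1-\kappa(X_j)),\qquad W=\lim_{n\to\infty}W_n,
\]
and introduce the killed Green function and two associated functions:
\[
 G^\kappa(x,y)=\sum_{n\ge0}\EE_x[W_n;X_n=y],\qquad
 u(x)=\frac{1-\kappa(x)}{\pi(x)}G^\kappa(o,x),\qquad
 \nu(x)=\kappa(x)G^\kappa(o,x).
\]

\begin{lemma}\label{lem:spine}
Up to a null set, the snake visits $o$ infinitely often if and only if
$\sum_n\kappa(X_n)=\infty$, that is, if and only if $W=0$. Moreover,
\begin{gather}
 Ph\le\frac{g(o,\cdot)}{g(o,o)},\qquad
 \kappa\ge\psi(h)\ \text{ on }\V\setminus\{o\},\label{eq:kappa}\\
 h=\frac u{u(o)},\qquad \Lap u=\nu-\ind_{\{o\}},\qquad
 \nu(\V)=1-\EE_oW.\label{eq:flux}
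\end{gather}
\end{lemma}
\begin{proof}
Call the forest generated by the non-spine children of the $n$th spine vertex
the $n$th bush. Every bush is almost surely finite. Given $(X_n)$, the bushes
are independent, and the $n$th one visits $o$ with probability
\[
 1-\sum_{k\ge1}k\PP(\xi=k)\bigl(1-Ph(X_n)\bigr)^{k-1}
 =\Psi'(Ph(X_n))\in[\kappa(X_n),2\kappa(X_n)].
\]
The spine visits $o$ finitely often, so the two Borel--Cantelli lemmas prove
the first assertion. The equivalence with $W=0$ uses $\kappa\le p_0<1$.

For $x\ne o$, conditioning on the first generation gives $1-h=f(1-Ph)$, or
\begin{equation}\label{eq:h}
 h(x)=(1-\kappa(x))Ph(x).
\end{equation}
In particular, $Ph\ge h$ away from $o$. Let $\sigma=\inf\{n\ge0:X_n=o\}$. The
mean number of particles that are at $o$ and have no earlier ancestor at $o$ is
$\PP_x(\sigma<\infty)$. Hence
\[
 h(x)\le\PP_x(\sigma<\infty)=g(o,x)/g(o,o).
\]
Since $Pg(o,\cdot)\le g(o,\cdot)$, we obtain \eqref{eq:kappa}.

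Iteration of \eqref{eq:h} yields
\[
 h(x)=\EE_x[W_\sigma;\sigma\le n]+\EE_x[W_nh(X_n);\sigma>n].
\]
The last term is at most $\PP_x(n<\sigma<\infty)$, which tends to zero. Thus
$h(x)=G^\kappa(x,o)/G^\kappa(o,o)$. The kernel $(1-\kappa(x))P(x,y)$ is
reversible for the measure $\pi_\kappa=\pi/(1-\kappa)$. Therefore
$u(x)=G^\kappa(x,o)/\pi_\kappa(o)$, and $h=u/u(o)$.

The first-step equation for $G^\kappa(\cdot,o)$ reads
$\pi_\kappa(x)u(x)=\sum_yc_{xy}u(y)+\ind_{\{o\}}(x)$. Subtracting $\pi u$ and
using $(\pi_\kappa-\pi)u=\nu$ gives the equation for $\Lap u$. Finally,
$\nu(\V)=\sum_n\EE_o[W_n-W_{n+1}]=1-\EE_oW$.
\end{proof}

\subsection{Fixed parameters and two tests}
Call $\rho:\V\to[0,\infty)$ a \emph{radial function} if its sublevel sets are
finite and $|\rho(x)-\rho(y)|\le1$ on every edge. Put
\[
 m(x)=\sum_yc_{xy}(\rho(x)-\rho(y))^2\le\pi(x),\qquad
 V_\rho(R)=m(\{\rho\le R\}).
\]
For $R\ge1$, define the annulus $A_R=\{R\le\rho<8R\}$ and the cutoffs
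\[
 \zeta_R=\min\{1,(5-\rho/R)_+\},\qquad
 \eta_R=\min\{1,(\rho/R-2)_+,(7-\rho/R)_+\}.
\]
An edge on which $\eta_R$ is not identically zero has both ends in $A_R$. On an
edge where $\zeta_R$ is not constant, $\eta_R=1$ at both ends.

\begin{lemma}\label{lem:two}
Let $v,\mu\ge0$ be functions on $\V$ with $\Lap v\le\mu$ on $A_R$. Then
\begin{equation}\label{eq:key}
 \boxed{\ |\En(v,\zeta_R)|\le C_q\Bigl[\mu(A_R)
 +R^{-2}m(A_R)^{\gamma/q}\Bigl(\sum_{A_R}v^qm\Bigr)^{1/q}\Bigr].\ }
\end{equation}
\end{lemma}
\begin{proof}
Fix $k>0$ and let $w=v+k$. For an edge $e=\{x,y\}$, write
$\bar w_e=\max\{w(x),w(y)\}$, and let $|\nabla_e\varphi|=|\varphi(x)-\varphi(y)|$.
Let $E_0$ be the set of edges on which $\zeta_R$ is not constant, and set
\[
 D=\sum_{e\in E_0}c_e\bar w_e^{-q}|\nabla_ev|^2,\qquad
 S=R^{-2}\sum_{A_R}w^qm.
\]
Both cutoffs are $R^{-1}$-Lipschitz functions of $\rho$. Hence
\begin{equation}\label{eq:S}
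 \sum_ec_e\bar w_e^q|\nabla_e\varphi|^2\le S
 \qquad\text{for }\varphi=\zeta_R\text{ and for }\varphi=\eta_R.
\end{equation}

The following edge inequality replaces the chain rule. Let $a\ge b>0$ and
$\alpha,\beta\ge0$. Using $b^{-\gamma}-a^{-\gamma}\ge\gamma(a-b)a^{-q}$ and
$\alpha^2-\beta^2=2\beta(\alpha-\beta)+(\alpha-\beta)^2$, we find
\begin{align*}
 &(a-b)(\alpha^2a^{-\gamma}-\beta^2b^{-\gamma})\\
 &\quad=-\beta^2(a-b)(b^{-\gamma}-a^{-\gamma})
        +(a-b)a^{-\gamma}(\alpha^2-\beta^2)\\
 &\quad\le-\gamma\beta^2(a-b)^2a^{-q}+2\beta|\alpha-\beta|(a-b)a^{-\gamma}
        +a^{1-\gamma}(\alpha-\beta)^2\\
 &\quad\le-\frac\gamma2\beta^2(a-b)^2a^{-q}
        +\Bigl(1+\frac2\gamma\Bigr)a^{1-\gamma}(\alpha-\beta)^2.
\end{align*}

The first test function is $\eta_R^2w^{-\gamma}$. It is supported in $A_R$ and
bounded by $k^{-\gamma}$. On each edge, apply the preceding inequality with
$a\ge b$ the two values of $w$ and $\alpha,\beta$ the corresponding values of
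$\eta_R$. Since $a^{1-\gamma}\le k^{-2\gamma}a^q$, summation and \eqref{eq:S}
give
\[
 -k^{-\gamma}\mu(A_R)\le\En(v,\eta_R^2w^{-\gamma})
 \le-\frac\gamma2D+\Bigl(1+\frac2\gamma\Bigr)k^{-2\gamma}S.
\]
Thus $k^\gamma D\le C_q(\mu(A_R)+k^{-\gamma}S)$.

The second test function is $\zeta_R$. By Cauchy--Schwarz and \eqref{eq:S},
\[
 |\En(v,\zeta_R)|\le D^{1/2}S^{1/2}\le k^\gamma D+k^{-\gamma}S
 \le C_q\bigl(\mu(A_R)+k^{-\gamma}S\bigr).
\]
With $I=\sum_{A_R}v^qm$, we have
$k^{-\gamma}S\le2R^{-2}(k\,m(A_R)+k^{-\gamma}I)$. Choose
$k=(I/m(A_R))^{1/q}$ if $I>0$, and let $k\downarrow0$ if $I=0$.
\end{proof}

\subsection{Radial cutoffs and transition masses}
For $\rho=\dist(o,\cdot)$ we have $V_\rho\le V_o$. The following statement
therefore contains Theorem~\ref{thm:R}.

\begin{theorem}\label{thm:rho}
Assume \eqref{eq:Hq}. If $\int^\infty R^{2q-1}V_\rho(R)^{-\gamma}\dd R=\infty$
for some radial function $\rho$, then the snake is almost surely recurrent.
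\end{theorem}
\begin{proof}
Let $o$ be any vertex. By Lemma~\ref{lem:spine}, it suffices to show that
$\eps_0:=\EE_oW$ vanishes. Suppose that $\eps_0>0$. For $x\ne o$, relations
\eqref{eq:kappa}, \eqref{eq:flux} and \eqref{eq:Hq} give
\[
 \nu(x)\ge\pi(x)u(x)\psi(h(x))\ge a_0u(o)^{-\gamma}u(x)^qm(x).
\]
If $R>\max\{1,\rho(o)\}$, then $o\notin A_R$ and $\zeta_R(o)=1$. Consequently,
\[
 \En(u,\zeta_R)=1-\sum_x\zeta_R(x)\nu(x)\ge1-\nu(\V)=\eps_0.
\]
Apply Lemma~\ref{lem:two} with $v=u$, $\mu=\nu$ and $R=8^j$. Writing
$T_j=\nu(A_{8^j})$, we obtain for all large $j$
\[
 \eps_0\le C\Bigl[T_j+\bigl(8^{-2qj}V_\rho(8^{j+1})^\gamma T_j\bigr)^{1/q}\Bigr],
\]
with $C$ independent of $j$. The annuli are disjoint, so $\sum_jT_j\le1$.
Lemma~\ref{lem:sum} with $A=2q$ makes the volume integral finite, contrary to
the hypothesis.
\end{proof}

\section{The exact criterion: last exits and Green ratios}
We keep the notation of Lemma~\ref{lem:spine}. The next lemma says that killing
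changes the Green function only by a bounded factor along surviving paths. It
is an elementary relative of Na\"im's theorem on ratios of Green functions at
the Martin boundary~\cite{Nai57}.

\begin{lemma}\label{lem:ratio}
$\PP_o$-almost surely on $\{W>0\}$,
\[
 \inf_{n\ge0}\frac{G^\kappa(o,X_n)}{G(o,X_n)}>0.
\]
\end{lemma}
\begin{proof}
Let $D_\eps=\{x:G^\kappa(o,x)\le\eps G(o,x)\}$, and let $F\subset D_\eps$ be
finite. Put $e_F(x)=\PP_x(X_n\notin F\text{ for all }n\ge1)$. A transient path
that visits $F$ has a last visit. Decompose according to its time $n$ and its
position $x$, and use $W\le W_n$ and the Markov property. This gives
\[
 \EE_o[W;X\text{ visits }F]\le\sum_{x\in F}G^\kappa(o,x)e_F(x)
 \le\eps\sum_{x\in F}G(o,x)e_F(x)=\eps\,\PP_o(X\text{ visits }F).
\]
Letting $F$ increase to $D_\eps$ yields
$\EE_o[W;X\text{ visits }D_\eps]\le\eps$. When the infimum in the statement is
zero, the path visits every $D_\eps$. Hence $W=0$ almost surely on that event.
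\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X}]
By \eqref{eq:kappa} and Lemma~\ref{lem:psi}, $\kappa\le C\psi(g(o,\cdot))$.
Convergence of the series in \eqref{eq:Xcrit} thus implies
$\sum_n\kappa(X_n)<\infty$.

Conversely, suppose that $\sum_n\kappa(X_n)<\infty$, so that $W>0$.
Lemma~\ref{lem:ratio} almost surely provides a random $\eps>0$ with
$G^\kappa(o,X_n)\ge\eps G(o,X_n)$ for all $n$. By \eqref{eq:flux},
\[
 h(X_n)\ge\frac{(1-p_0)\eps}{u(o)}\,g(o,X_n).
\]
For all large $n$ we have $X_n\ne o$, and then $\kappa(X_n)\ge\psi(h(X_n))$.
The scaling bound of Lemma~\ref{lem:psi} shows that the series in
\eqref{eq:Xcrit} converges.

By Lemma~\ref{lem:spine}, the event \eqref{eq:Xcrit} therefore coincides almost
surely with the event of infinitely many visits to $o$. For another vertex $z$,
the inequality $G(z,x)\ge P^n(z,o)G(o,x)$ and its counterpart with $o,z$
interchanged give $g(z,\cdot)\asymp g(o,\cdot)$. Thus \eqref{eq:Xcrit} does not
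depend on $o$, and the conclusion holds for all vertices simultaneously. For
finite variance, $\psi(t)\asymp\min\{1,t\}$, which gives the last assertion.
\end{proof}

\section{Local extinction: time averages and spacetime mass}
\subsection{The surviving mass}
Condition \eqref{eq:Lcrit} does not depend on the center, as explained in
Section~\ref{sec:center}. It is enough to treat $x=o$. Let $h_n(x)$ be the
probability that one ancestor at $x$ has a descendant of generation $n$ at $o$.
These functions have finite support, and
\[
 h_0=\ind_{\{o\}},\qquad h_{n+1}=Ph_n-\Psi(Ph_n).
\]
Put $M_n=\sum_x\pi(x)h_n(x)$ and $\mu_n=\pi\Psi(Ph_n)$. Poisson thinning and the
invariance of $\pi$ give
\[
 \PP(Z_n(o)>0)=1-e^{-\lambda M_n},\qquad M_n-M_{n+1}=\mu_n(\V).
\]
Thus $M_n$ decreases to a limit $M_\infty$, and we must prove $M_\infty=0$.
Since $h_{n+1}\le Ph_n$, assumption \eqref{eq:Hq} implies
$a_0\pi h_{n+1}^q\le\mu_n$. The spacetime density
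\[
 b(x,n)=\mu_n(x)+\pi(x)h_n(x)^q
\]
therefore has finite total mass.

\subsection{Time averaging and the integral criterion}
Take $\rho=\dist(o,\cdot)$, $R=8^j$ and $N=R^2$. Define
\[
 \chi_n=\min\{1,(2-n/N)_+\},\qquad H=\sum_{n\ge0}\chi_nh_n.
\]
We have $\Lap h_n=\pi(h_{n+1}-h_n)+\mu_n$. Summation by parts in time yields
\[
 \Lap H=\mu'+\mu''-M_0\ind_{\{o\}},\qquad
 \mu'=\sum_n\chi_n\mu_n,\qquad \mu''=\frac\pi N\sum_{N<n\le2N}h_n.
\]
Because $\mu'(\V)\le M_0-M_\infty$, it follows that
\begin{equation}\label{eq:Lflux}
 \En(H,\zeta_R)\ge M_\infty-\mu''(\{\rho<8R\}).
\end{equation}
Let $T_j$ be the sum of $b$ over the transition region
\[
 S_j=\bigl(A_R\times[0,2N]\bigr)\cup\bigl(\{\rho<8R\}\times(N,2N]\bigr).
\]
The annuli are pairwise disjoint, and so are the windows $(N,2N]$. Each
spacetime point lies in at most two regions, whence $\sum_jT_j<\infty$.

Write $V=V_o(8R)$. We have $\mu'(A_R)\le T_j$, and H\"older's inequality gives
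\[
 \mu''(\{\rho<8R\})\le N^{-1}(NV)^{\gamma/q}T_j^{1/q},\qquad
 \sum_{A_R}H^q\pi\le(2N)^\gamma T_j.
\]
Insert these bounds into \eqref{eq:Lflux} and into Lemma~\ref{lem:two}, applied
with $v=H$ and $\mu=\mu'+\mu''$. Since $\gamma/q-1=-1/q$, the result is
\[
 \boxed{\ M_\infty\le
 C\Bigl[T_j+\bigl(8^{-2j}V_o(8^{j+1})^\gamma T_j\bigr)^{1/q}\Bigr].\ }
\]
If $M_\infty>0$, Lemma~\ref{lem:sum} with $A=2$ contradicts \eqref{eq:Lcrit}.
This proves Theorem~\ref{thm:L}.

\section{Center independence and lattice consequences}
\subsection{Centers and logarithmic endpoints}\label{sec:center}
For $R\ge\dist(o,z)$ we have $V_z(R)\le V_o(2R)$, and likewise with $o$ and $z$
interchanged. A change of variables shows that \eqref{eq:Rcrit} and
\eqref{eq:Lcrit} are independent of the center.

Let $\log_i$ denote the $i$-fold iterated logarithm. For any fixed $k$, the bound
\[
 V_o(R)\le CR^{2q/\gamma}\prod_{i=1}^k(\log_iR)^{1/\gamma}
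 \qquad(R\text{ large})
\]
implies \eqref{eq:Rcrit}, because the integrand then dominates a multiple of the
derivative of $\log_{k+1}R$. The same bound with $R^{2/\gamma}$ implies
\eqref{eq:Lcrit}. For example, growth of order $R^4\log R$ gives recurrence for
every offspring law.

Condition \eqref{eq:Rcrit} also holds whenever
\begin{equation}\label{eq:liminf}
 \liminf_{R\to\infty}R^{-2q/\gamma}V_o(R)<\infty.
\end{equation}
Indeed, the integral over $[R/2,R]$ is then bounded below along a sequence
$R\to\infty$.

\subsection{Subgraphs and random conductances}
Consider conductances $c_e\in[0,\infty)$ on the nearest-neighbor edges of
$\Z^d$. A \emph{cluster} is a connected component of the edges with $c_e>0$.

\begin{corollary}\label{cor:rcm}
Assume \eqref{eq:Hq} and $d\le2q/(q-1)$. In particular, the offspring law may be
arbitrary if $d\le4$. Suppose that one of the following holds:
\begin{enumerate}
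\item[(a)] the conductances have any joint law with $\sup_e\EE c_e<\infty$;
\item[(b)] the conductances are i.i.d., with any law on $[0,\infty)$.
\end{enumerate}
Then, for almost every environment, the snake is almost surely recurrent on
every infinite cluster.
\end{corollary}
Case (a) includes every deterministic subgraph and every percolation model.
\begin{proof}
In case (a), $\EE V_o(R)\le CR^d$ for $R\ge1$. Fatou's lemma gives
\eqref{eq:liminf} almost surely, for every $o$.

In case (b) we use a first-passage distance, in the spirit of Barlow and
Deuschel~\cite{BD10}. Choose $K$ with $\PP(c_e>K)\le(8d)^{-2}$. Let $\rho(x)$ be
the least number of edges with $c_e\le K$ on a lattice path from $o$ to $x$.
This function changes by at most one along each edge, and it is constant along
edges with $c_e>K$. Thus $m\le2dK$.

The probability that some self-avoiding path of $n$ edges from $o$ has at least
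$n/2$ edges with $c_e>K$ is at most $(2d)^n2^n(8d)^{-n}=2^{-n}$. By
Borel--Cantelli, $\rho(x)\ge|x-o|_1/2$ for all but finitely many $x$. If the
cluster of $o$ is infinite, the restriction of $\rho$ to it is therefore a
radial function with $V_\rho(R)=O(R^d)$. Theorem~\ref{thm:rho} applies.
\end{proof}

\subsection{Heavy offspring tails and random traps}
Give the edges of $\Z^d$ unit conductance, and add loops $c_{xx}=2d\tau_x$, where
the $\tau_x$ are independent copies of a variable $\tau\in[0,\infty)$.

\begin{corollary}\label{cor:traps}
Let $d\ge3$. For almost every environment, the snake is almost surely recurrent
if
\begin{equation}\label{eq:traps}
 \sum_{n\ge1}n\,\EE\min\bigl\{1,(1+\tau)\psi(n^{2-d})\bigr\}=\infty,
\end{equation}
and almost surely transient otherwise. Condition \eqref{eq:traps} always holds
for $d\le4$. For $d\ge5$, it is equivalent to $\EE\xi^{d/(d-2)}=\infty$ when
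$\tau=0$, and to $\EE\tau^{2/(d-2)}=\infty$ when $\EE\xi^2<\infty$.
\end{corollary}
\begin{proof}
Loops do not change $g$, so $g(0,x)\asymp(1+|x|)^{2-d}$ by the lattice
estimate in~\cite{LL10}. Put $F=\psi(g(0,\cdot))$. The successive distinct
positions of $X$ form a simple random walk $(Y_i)$ independent of the
environment. Given both, the holding times are independent geometric variables
with means $1+\tau_{Y_i}$.

A sum of independent nonnegative variables $U_i$ is almost surely finite if
$\sum_i\EE\min\{1,U_i\}<\infty$, and almost surely infinite otherwise. For a
geometric variable $U\ge1$, the Jensen and Paley--Zygmund inequalities give
$\EE\min\{1,tU\}\asymp\min\{1,t\EE U\}$. Hence \eqref{eq:Xcrit} is almost surely
equivalent to $\sum_x\ell_xF(x)(1+\tau_x)=\infty$, where $\ell_x$ counts the
visits of $Y$ to $x$. Conditioning now on $Y$ alone, this is almost surely
equivalent to
\[
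 \Sigma:=\sum_x\Phi(\ell_xF(x))=\infty,\qquad
 \Phi(t)=\EE\min\{1,(1+\tau)t\}.
\]
The function $\Phi$ is concave and nondecreasing, with $\Phi(0)=0$. Thus
$\EE\Sigma\le\sum_x\EE\ell_x\,\Phi(F(x))$, which is finite when
\eqref{eq:traps} fails.

Suppose that \eqref{eq:traps} holds. Then the numbers
$a_j=4^j\Phi(\psi(2^{j(2-d)}))$ have infinite sum. The number of sites visited by
$Y$ up to time $n$ is almost surely asymptotic to a positive constant times
$n$~\cite{DE51}. For large $j$, the walk therefore finds at least a constant
multiple of $4^j$ new sites during $(4^{j-1},4^j]$. On the event
\[
 E_j=\Bigl\{\max_{i\le4^j}|Y_i|\le K2^j\Bigr\},
\]
these sites contribute at least $a_j/C_K$ to $\Sigma$. Doob's inequality gives
$\PP(E_j)\ge1-K^{-2}$. For $B=\{\sum_ja_j\ind_{E_j}\le L\}$, we have
\[
 L\ge\sum_ja_j\PP(E_j\cap B)\ge\sum_ja_j\bigl(\PP(B)-K^{-2}\bigr)_+,
\]
so $\PP(B)\le K^{-2}$. Letting $L\to\infty$ and then $K\to\infty$ shows that
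$\Sigma=\infty$ almost surely. Theorem~\ref{thm:X} and Fubini's theorem give the
dichotomy.

For $d\le4$, use $\psi(t)\ge p_0t$. For $d\ge5$, combine \eqref{eq:psi} with the
estimate $\sum_nn\min\{1,sn^{2-d}\}\asymp s^{2/(d-2)}$, valid for $s\ge1$.
\end{proof}

\section{Transient examples and the limits of the criteria}
The electrical facts about trees used here can be found in~\cite{LP16}.

\subsection{Optimality for every prescribed volume bound}
\begin{proposition}\label{prop:sharp}
Let $1<q\le2$ and $\psi(t)\le Ct^{q-1}$. Let $v:[1,\infty)\to(0,\infty)$ be
nondecreasing, with $\int_1^\infty R^{2q-1}v(R)^{-\gamma}\dd R<\infty$. Then
there is a tree of bounded degree, with unit conductances and
$V_o(R)\le C'v(R)$ for $R\ge1$, on which the snake is almost surely transient.
\end{proposition}
\begin{proof}
By monotonicity of $v$, the numbers $a_j=4^{jq}v(2^j)^{-\gamma}$, $j\ge0$, are
summable. Regularize them by setting
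\[
 \tilde a_j=\sum_{i\ge0}2^{-|i-j|}a_i,\qquad
 v_j=(4^{jq}/\tilde a_j)^{1/\gamma}\le v(2^j).
\]
Then $\sum_j\tilde a_j<\infty$ and $\frac12\le\tilde a_{j+1}/\tilde a_j\le2$.
Since $(2q-1)/\gamma\ge3$, it follows that $8\le v_{j+1}/v_j\le C_q$.

Let $s_0=1$. For $2^j\le n<2^{j+1}$, let $s_n$ be the largest power of two not
exceeding $2^{-j}v_j/v_0$. The ratios $s_n/s_{n-1}$ are bounded positive
integers. Give the root $o$ one child, and give each vertex of height $n\ge1$
exactly $s_n/s_{n-1}$ children. There are then $s_n$ edges between heights $n$
and $n+1$.

The vertices with heights in $[2^j,2^{j+1})$ have total measure at most $Cv_j$.
This proves the volume bound. At such a vertex $x$, spherical symmetry gives
\[
 g(o,x)=\sum_{n\ge|x|}\frac1{s_n}\le C\sum_{i\ge j}\frac{4^i}{v_i}
 \le C\frac{4^j}{v_j}.
\]
Consequently,
\[
 \EE_o\sum_n\psi(g(o,X_n))\le C\sum_x\pi(x)g(o,x)^q
 \le C+C\sum_j\tilde a_j<\infty,
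\]
and Theorem~\ref{thm:X} gives transience.
\end{proof}

\subsection{Instability and failure of the first moment}
For finite offspring variance, the snake started at $o$ visits $o$ on average
\[
 G(o,o)+f''(1)\sum_xG(o,x)\bigl(G(x,o)-\ind_{\{o\}}(x)\bigr)
\]
times. This mean is infinite exactly when $\sum_x\pi(x)g(o,x)^2=\infty$. The next
example shows that an infinite mean cannot replace \eqref{eq:Xcrit}. It uses
mutually singular harmonic measures on a tree, a device from
Benjamini's work on the Liouville property~\cite{Ben91}.

\begin{proposition}\label{prop:unstable}
Let $\EE\xi^2<\infty$. There is a tree of bounded degree with conductances
$c\equiv1$ and $1\le c'\le9$ having the following properties. For $c$, the snake
is almost surely transient, although $\sum_x\pi(x)g(o,x)^2=\infty$. For $c'$, it
is almost surely recurrent.
\end{proposition}
\begin{proof}
Let $\mathbb T$ be the tree of finite words in $\{0,1\}$, rooted at the empty
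word $o$. Let $D$ consist of the nonempty words in which at least $5/8$ of the
letters are ones. At each $x\in D$, attach a finite binary tree of depth $3|x|$
with root $x$. Give the edges $\{x,x1\}$ of $\mathbb T$ conductance $K$, and all
other edges conductance one. The choices $K=1$ and $K=9$ define $c$ and $c'$.

The attached trees carry no current, so $g(o,\cdot)$ is constant on each of
them. The effective conductance $\mathcal C>0$ from a word to infinity through
its descendants satisfies
\[
 \mathcal C=\frac{\mathcal C}{1+\mathcal C}+\frac{K\mathcal C}{K+\mathcal C},
 \qquad\text{whence}\qquad \mathcal C=\sqrt K.
\]
At each word, the fraction $\sqrt K/(1+\sqrt K)$ of the current passes to the
child ending in $1$. The walk therefore converges to a ray whose letters are
independent and equal to $1$ with this probability. Also, $g(o,x)$ is the
current entering $x$ divided by $\sqrt K$.

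For $K=1$, we have $g(o,x)=2^{-|x|}$ on $\mathbb T$. The mean number of visits
to $D$ is at most $5\sum_{x\in D}2^{-|x|}$, which is finite by Hoeffding's
inequality. Hence the walk spends finitely many steps in the attached trees.
Since $\sum_{x\in\mathbb T}\pi(x)g(o,x)^2<\infty$, we obtain
$\sum_ng(o,X_n)<\infty$ almost surely. On the other hand, the tree attached at
the word $1^n$ contributes at least $8^n4^{-n}$ to $\sum_x\pi(x)g(o,x)^2$.

For $K=9$, we have $g(o,x)\ge4^{-|x|}/3$ on $\mathbb T$, and the limiting ray has
density $3/4$ of ones. The walk thus visits infinitely many vertices of $D$.
Consider its first visit to $x\in D$, and put $\ell=3|x|$. It next enters the
attached tree with probability at least $2/21$. Inside that tree, its depth
increases with probability $2/3$ at each step until a leaf is reached. It
therefore reaches a leaf before returning to $x$ with probability at least
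$1/2$. From a leaf, it reaches $x$ before another visit to the leaves with
probability $1/(2^\ell-1)$.

With conditional probability at least $1/42$, the excursion consequently lasts
at least $2^{\ell-2}$ steps. It then contributes at least
$2^{\ell-2}4^{-|x|}/3\ge1/6$ to $\sum_ng(o,X_n)$. L\'evy's conditional
Borel--Cantelli lemma shows that this series diverges almost surely.
Theorem~\ref{thm:X} gives both conclusions.
\end{proof}

\subsection{The extinction threshold and limitations}
On $\Z^d$, condition \eqref{eq:Lcrit} reads $d\le2/(q-1)$. This range is exact
when $\psi(t)\asymp t^{q-1}$. Indeed,
$Ph_n\le P^{n+1}(\cdot,o)\le C(n+1)^{-d/2}$, so
\[
 M_{n+1}\ge M_n\bigl(1-\psi(C(n+1)^{-d/2})\bigr),
\]
and $M_\infty>0$ for $d>2/(q-1)$. We do not prove an analogue of
Proposition~\ref{prop:sharp} for local extinction.

Convergence of the integral in \eqref{eq:Rcrit} does not imply transience on a
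given network: the recurrent example in Proposition~\ref{prop:unstable} has
exponential growth. Finally, all three main theorems use reversibility, and no
assertion is made for nonreversible motions.

\end{document}
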